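\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}[section]

\def\A{\mathcal{A}_W}
\def\M{\mathcal{M}_W}
\def\G{\mathcal{G}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\per{\operatorname{per}}
\def\lt{\operatorname{lt}}
\def\rt{\operatorname{rt}}
\def\Li{\operatorname{Li}_2}
\def\Im{\operatorname{Im}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{The largest groups defined on\\ planar triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spherical latin trade $W$ of size $t$ embeds in a canonical finite abelian group $\A^*$, defined from a face 2-coloured triangulation of the sphere. We prove that $|\A^*|<\beta^{t-1}$, where $\beta=1.38135\ldots$ is the Mahler measure of $1+x+y$, and that no smaller base is possible. This determines the growth rate asked for by Blackburn and McCourt.

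More precisely, we bound $\log|\A^*|$ using the volume of an ideal hyperbolic tetrahedron whose angles record the numbers of rows, columns and symbols. We also show that in a nearly extremal trade almost every row, column and symbol has exactly three entries. The proof rests on an exact formula which divides $\log|\A^*|$ among the entries of $W$.

As an application, we show that the largest equilateral triangle that can be cut into at most $t$ equilateral triangles with coprime integer sides has side $\beta^{t+o(t)}$.
\end{abstract}

\section{Introduction}\label{s:intro}

This paper determines how large the abelian group attached to a spherical latin trade can be. The answer is given by a hyperbolic volume, and we reach it by way of perfect matchings, polynomials with real roots and the Hilbert transform.

A latin trade is the set of entries in which one latin square differs from another. A trade and its mate can be glued into a surface, and the trade is \emph{spherical} if this surface is a sphere. Cavenagh and Wanless \cite{CW}, and independently Dr\'apal, H\"am\"al\"ainen and Kala \cite{DHK}, showed that each spherical trade $W$ occurs in the Cayley table of a finite abelian group. The canonical choice is a group $\A^*$, of which every minimal choice is a quotient \cite{BM}. Its order therefore limits how small a spherical trade in a given group can be. The same number counts the spanning arborescences of a plane digraph studied by Tutte \cite{Tu,BM}, and it limits the side lengths in his dissections of equilateral triangles.

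Let $m_t$ be the largest value of $|\A^*|$ for spherical trades of size $t$. Cavenagh and Wanless asked whether $m_t$ grows exponentially, and asked about the matrices that govern its upper bound \cite[Q3, Q6]{CW}. Blackburn and McCourt \cite{BM} proved exponential growth and asked for the value of $\limsup m_t^{1/t}$. Grubman and Wanless \cite{GW} showed that it exceeds $1.329$. An upper bound of $e^{1/e}<1.445$ follows from work of Dr\'apal and Kepka \cite{DK}, and McCourt \cite{Mc} lowered this to $6^{1/5}<1.431$. A similar question for undirected planar graphs was raised by Kenyon \cite{Ke}.

To state the answer, put
\[
\Lambda(\theta)=-\int_0^\theta\log|2\sin u|\,du,
\qquad
\beta=\exp\Big(\frac3\pi\Lambda\big(\frac\pi3\big)\Big)=1.38135\ldots.
\]
If $\theta_1+\theta_2+\theta_3=\pi$ then $\sum\Lambda(\theta_j)$ is the volume of the ideal tetrahedron with dihedral angles $\theta_j>0$, and it is largest when the angles are equal \cite{Mi}. Smyth \cite{Sm} showed that $\log\beta$ is the mean of $\log|1+x+y|$ over $|x|=|y|=1$. It is also the maximal entropy of lozenge tilings (see \cite{KOS}). Our main result is:

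\begin{theorem}\label{t:main}
Let $W$ be a spherical latin trade of size $n+1$ with rows $R$, columns $C$ and symbols $S$. Then
\[
\log|\A^*|<\frac n\pi\left[\Lambda\Big(\pi\frac{|R|-1}{n}\Big)+\Lambda\Big(\pi\frac{|C|-1}{n}\Big)+\Lambda\Big(\pi\frac{|S|-1}{n}\Big)\right]\le n\log\beta .
\]
\end{theorem}

In particular, a spherical trade that embeds in $\Z_p$, for $p$ prime, has more than $1+3.095\log p$ entries. The constant $\beta$ cannot be improved, and we can describe the trades that come close to it.

\begin{theorem}\label{t:limit}
$\lim_{t\to\infty}m_t^{1/t}=\beta$.
\end{theorem}

\begin{theorem}\label{t:stable}
There is a constant $\delta>0$ with the following property. Let $W$ be a spherical latin trade of size $t$ in which $k$ entries lie in a row, column or symbol that does not have exactly three entries. Then $|\A^*|\le\beta^{t-1}e^{-\delta(k-1)}$.
\end{theorem}

The paper \cite{Mc} also asserts the lower bound $\limsup m_t^{1/t}\ge(27/2)^{1/8}>1.384$. This exceeds $\beta$, so Theorem~\ref{t:main} shows the assertion to be incorrect. We have not located the faulty step, and nothing below depends on that paper.

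Our last result concerns dissections. Let $a_t$ be the largest side of an equilateral triangle that can be cut into at most $t$ equilateral triangles whose sides are integers with no common factor.

\begin{theorem}\label{t:dissect}
We have $a_t<\beta^{t-1}$ for $t\ge2$, and $\lim_{t\to\infty}a_t^{1/t}=\beta$.
\end{theorem}

Thus such a dissection of side $a$ needs at least $(\log a)/\log\beta=(3.095\ldots)\log a$ pieces, and the constant is best possible. Szabados \cite{Sz} showed that $O(\log a)$ pieces always suffice. From small cases, in a slightly more restrictive model, he suggested a constant near $3.56$.

Several of our tools come from the theory of tilings. Height functions are as in Thurston \cite{Th}. The fact that the polynomials in \S\ref{s:formula} have negative roots is a phenomenon found by Saldanha and Tomei \cite{ST} for annuli, and is related to the Harnack property of Kenyon, Okounkov and Sheffield \cite{KOS}; we give a direct proof. Lemma~\ref{l:hilbert} is in the spirit of the theorem of Stein and Weiss \cite{SW} on the Hilbert transform of a set.

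\section{Definitions}\label{s:def}

Background on latin bitrades may be found in \cite{CW}. Spherical latin bitrades are equivalent to simple triangulations of the sphere with faces properly coloured white and black \cite{CL}, and we work with the triangulations. For the sake of \S\ref{s:dissect}, we allow multiple edges except when we speak of a latin trade.

Let $\G$ be such a triangulation, with set of white faces $W$ and \emph{size} $t=|W|=n+1\ge2$. Its vertices fall into rows $R$, columns $C$ and symbols $S$, with one of each on every face. We may assume that they appear anticlockwise in this order around each white face. We call the white faces \emph{entries} and the vertices \emph{lines}. By Euler's formula there are $t+2$ lines.

The abelian group $\A$ is generated by the lines, subject to $r+c+s=0$ for each entry $(r,c,s)$. Fix an entry $T_\Delta=(r_0,c_0,s_0)$, and let $\M^*$ be the $n\times n$ incidence matrix between the other lines and the other entries. It is a presentation matrix for the torsion subgroup $\A^*$ of $\A$, which is finite (see \cite{CW}, and \cite{BM} for multiple edges). Hence $|\A^*|=|\det\M^*|\ne0$.

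Place a vertex inside each entry and join it to its row, column and symbol by edges of \emph{type} $1$, $2$ and $3$ respectively. The resulting graph has one face for each black triangle, and each face has length $6$. Send the vertex $T_\Delta$ to infinity, and let $\Gamma$ be the plane bipartite graph obtained by deleting $T_\Delta,r_0,c_0,s_0$. Its biadjacency matrix is $\M^*$.

A cycle of $\Gamma$ is \emph{balanced} if it encloses as many entries as lines. An entry on the cycle is \emph{inward} if its third edge lies inside the cycle. The next lemma refines a parity count in \cite{CW}.

\begin{lemma}\label{l:cycle}
If a balanced cycle passes through $d$ entries, of which $i$ are inward, then $d=2i+3$.
\end{lemma}

\begin{proof}
Suppose the cycle encloses $k$ entries, $k$ lines and $F$ faces. It then encloses $3k+i$ edges. Euler's formula gives $F=k+i+1$, and counting the sides of the faces gives $6F=2(3k+i)+2d$.
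\end{proof}

Each cycle in the symmetric difference of two perfect matchings is balanced, so $d$ is odd for such a cycle. Hence all perfect matchings have the same sign in $\det\M^*$, and $|\A^*|=\per\M^*$.

A \emph{block} of $\Gamma$ is a component of the subgraph formed by the edges that lie in some perfect matching. A perfect matching of $\Gamma$ consists of one perfect matching of each block. A block $H$ has no cut vertex, since such a vertex could only be matched into the unique odd component left by its removal. So if $H$ is not a single edge, each face of $H$ is bounded by a cycle. These cycles are all balanced, because each other block lies wholly inside or wholly outside such a cycle.

For step functions $\xi,\eta$ on $[0,1]$ we define
\[
\tilde\eta(x)=\int_0^1\frac{\eta(y)}{y-x}\,dy\quad(x\in\R),
\qquad
\<\xi,\eta\>=\int_0^1\xi(x)\tilde\eta(x)\,dx,
\]
taking the principal value where necessary. The form $\<\cdot,\cdot\>$ is antisymmetric, and it is continuous on $L^2$ because the Hilbert transform is bounded. We have $\tilde1(x)=\log|1-1/x|$ and, for indicator functions of intervals,
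\begin{equation}\label{e:explicit}
\<1_{(0,a)},1_{(0,b)}\>=b\log b-a\log a+(a-b)\log|a-b|.
\end{equation}

\section{An exact formula}\label{s:formula}

In this section we express $\log|\A^*|$ as a sum with one term for each entry. From now on, sums over $w$ omit $T_\Delta$.

\begin{theorem}\label{t:formula}
There is a piecewise constant family $M(y)$, $0<y<1$, of perfect matchings of $\Gamma$ such that
\[
\log|\A^*|=\sum_w\<\xi_{w,1},\xi_{w,2}\>,
\]
where $\xi_{w,j}(y)$ is $1$ if $M(y)$ contains the edge of type $j$ at $w$, and is $0$ otherwise.
\end{theorem}

We start with some notation. Fix a block $H$ that is not a single edge, with unbounded face $o$, and fix a perfect matching $M_0$ of $H$. Direct each edge from its entry to its line, and let $\lt(e)$ and $\rt(e)$ be the faces of $H$ on the left and right of $e$. For a face $g$, put $g^+=\{e:\lt(e)=g\}$ and $g^-=\{e:\rt(e)=g\}$. These sets alternate around the boundary $\partial g$. So each entry $w$ on $\partial g$ meets one edge $e^+\in g^+$ and one edge $e^-\in g^-$.

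The \emph{height function} $h_M$ of a perfect matching $M$ of $H$ is defined on the faces by
\[
h_M(o)=0,\qquad h_M(\lt(e))-h_M(\rt(e))=1_M(e)-1_{M_0}(e).
\]
This is consistent, since the right hand side sums to zero at each vertex.

Give the edges positive weights $K_e$. Put $K^M=\prod_{e\in M}K_e$ and $X_g=\prod_{e\in g^+}K_e\big/\prod_{e\in g^-}K_e$. For a face $f$ and an edge $e$, define
\[
Z_f(\lambda)=\sum_MK^M\lambda^{h_M(f)},\qquad
A_{f,e}(\lambda)=\sum_{M\ni e}K^M\lambda^{h_M(f)},\qquad
U_e=\lambda^{1_{M_0}(e)}\frac{Z_{\lt(e)}}{Z_{\rt(e)}}.
\]
Directly from the definition of $h_M$,
\begin{equation}\label{e:U}
U_e=1+(\lambda-1)\frac{A_{f,e}}{Z_f}\ \ (e\in f^-),\qquad
\frac1{U_e}=1+(\lambda^{-1}-1)\frac{A_{f,e}}{Z_f}\ \ (e\in f^+).
\end{equation}
A \emph{root} of $Z_f$ will always mean a non-zero root. We call $K$ \emph{generic} if, for every $f$, the roots of $Z_f$ are simple and are not roots of any $A_{f,e}$. By \eqref{e:U}, the polynomials of adjacent faces then have no common root.

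\begin{lemma}\label{l:generic}
The weights that are not generic lie in the zero set of a non-zero polynomial.
\end{lemma}

\begin{proof}
We claim that $Z_f$ is irreducible in $\mathbb C[K][\lambda,\lambda^{-1}]$. It is homogeneous of degree one in the variables at each vertex. So if it is a product of two factors, then for each vertex one of the factors is free of the variables at that vertex. Since every $K_e$ occurs and $H$ is connected, one factor is free of all the $K_e$. That factor divides $\lambda^{h_M(f)}$, so it is a unit.

Also $Z_f$ does not divide $A_{f,e}$, which is non-zero, has the same degree in $K$, and omits some monomial $K^M$. Hence the discriminant of $Z_f$ and its resultants with the $A_{f,e}$ are non-zero polynomials in $K$.
\end{proof}

The next lemma contains our second use of Euler's formula.

\begin{lemma}\label{l:roots}
Suppose $K$ is generic, $f$ is a bounded face with $d$ entries on its boundary, and $\lambda_0$ is a root of $Z_f$. Then
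\begin{itemize}
\item[(a)] $\lambda_0$ is real and negative;
\item[(b)] $A_{f,e}(\lambda_0)/Z_f'(\lambda_0)>0$ for each $e\in f^-$;
\item[(c)] the rational function $\prod_{e\in\partial f}U_e$ takes the value $-\lambda_0^{d-1}/X_f$ at $\lambda_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $A_e=A_{f,e}(\lambda_0)\neq0$. Follow a path in the dual of $H$ from $o$ to $f$. Multiply $K_e$ by $\lambda_0$ if the path crosses $e$ from right to left, and by $\lambda_0^{-1}$ if it crosses from left to right. Call the new weights $K'$. This multiplies each $K^M$ by $\lambda_0^{h_M(f)}$, apart from a common factor. It multiplies $X_g$ by $\lambda_0^{\epsilon(g)}$, where $\epsilon(f)=1$, $\epsilon(o)=-1$ and $\epsilon(g)=0$ otherwise.

All perfect matchings have the same sign, so the biadjacency matrix of $H$ with weights $K'$ is singular. Its matrix of cofactors therefore has rank at most one. Thus there are numbers $a_w,b_v$ with $A_e=K'_ea_wb_v$ for each edge $e=wv$. By Lemma~\ref{l:cycle}, each face $g$ has an odd number of entries on its boundary, so
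\begin{equation}\label{e:face}
\prod_{w\in\partial g}\Big({-\frac{A_{e^+}}{A_{e^-}}}\Big)=-X_g\lambda_0^{\epsilon(g)}.
\end{equation}

Let $\vartheta(w,g)\in[0,\pi]$ be the absolute value of the principal argument of $-A_{e^+}/A_{e^-}$. At each entry $w$ the numbers $A_e$ sum to $Z_f(\lambda_0)=0$. If $w$ has degree $3$ in $H$, the three numbers $\vartheta(w,g)$ are thus the angles of a possibly degenerate triangle. If $w$ has degree $2$ then both are zero. So if $H$ has $F$ faces, the sum of all the $\vartheta(w,g)$ is
\[
\pi\sum_w(\deg_Hw-2)=\pi\big(|E(H)|-|V(H)|\big)=\pi(F-2).
\]
On the other hand, by \eqref{e:face}, each face other than $f$ and $o$ contributes at least $\pi$ to this sum. Each of $f$ and $o$ contributes at least $|\arg(-\lambda_0)|$. Hence $\arg(-\lambda_0)=0$, which proves (a).

Next define the real function $\psi(g)=\sum_MK^Mh_M(g)\lambda_0^{h_M(f)}$ on the faces. Then $\psi(\lt(e))-\psi(\rt(e))=A_e$ for every edge $e$. If $g\notin\{f,o\}$ then some factor in \eqref{e:face} is negative, so $\psi(g)$ lies strictly between the values of $\psi$ on two neighbouring faces. Hence $\psi$ takes its maximum and minimum at $f$ and $o$, in some order. For $e\in f^-$ it follows that $A_e=\psi(\lt(e))-\psi(f)$ has the sign of $\psi(o)-\psi(f)=-\lambda_0Z_f'(\lambda_0)$. This proves (b).

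Finally, by \eqref{e:U} and \eqref{e:face}, the value in (c) is
\[
\prod_{w\in\partial f}\frac{(\lambda_0-1)A_{e^-}}{(\lambda_0^{-1}-1)A_{e^+}}=\frac{\lambda_0^d}{-X_f\lambda_0}.\qedhere
\]
\end{proof}

The extreme coefficients of $Z_f$ are positive, and their exponents do not depend on $K$. So the roots vary continuously with $K$, and they are negative for all positive weights. Let $Z=\sum_MK^M$ and let $\mu_f=\min_Mh_M(f)$. We may write
\[
Z_f(\lambda)=Z\lambda^{\mu_f}\prod_i(1-y_{f,i}+y_{f,i}\lambda),\qquad 0<y_{f,i}<1,
\]
so that the roots are $1-1/y_{f,i}$. For $0<y<1$ define
\[
\nu_f(y)=\mu_f+\#\{i:y_{f,i}>y\},\qquad
\xi_e=\nu_{\lt(e)}-\nu_{\rt(e)}+1_{M_0}(e).
\]
The functions $\xi_e$ are integer valued and sum to $1$ at each vertex. They depend continuously on $K$ in $L^2$. Since $\int_0^a dy/(y-x)=\log(1-a/x)$, we have
\begin{equation}\label{e:cauchy}
\log U_e(1-1/x)=\int_0^1\frac{\xi_e(y)}{y-x}\,dy\qquad(x\in\mathbb C\setminus[0,1]),
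\end{equation}
with the branch that vanishes at $x=\infty$. Let $P_e=\sum_{M\ni e}K^M/Z$. By \eqref{e:U} we have $U_e'(1)=P_e$, so expanding \eqref{e:cauchy} at $x=\infty$ gives $P_e=\int_0^1\xi_e$.

\begin{lemma}\label{l:matching}
For all but finitely many $y$, the function $e\mapsto\xi_e(y)$ is the indicator function of a perfect matching of $H$.
\end{lemma}

\begin{proof}
It suffices to show that $0\le\xi_e\le1$, and by continuity we may take $K$ to be generic. Put $f=\rt(e)$. Each coefficient of $A_{f,e}$ lies between $0$ and the corresponding coefficient of $Z_f$. So $A_{f,e}/Z_f$ is bounded near $0$ and has a limit $a\ge0$ at $\infty$. By \eqref{e:U} and Lemma~\ref{l:roots}(a),(b),
\[
U_e(\lambda)=a\lambda+b-\sum_i\frac{c_i}{\lambda-\lambda_i},
\]
with $b$ and the $\lambda_i$ real and each $c_i>0$. Thus $U_e$ is either the constant $1$ or maps the upper half plane into itself. The map $x\mapsto1-1/x$ also preserves the upper half plane, so there the imaginary part of \eqref{e:cauchy} lies in $[0,\pi]$. Its boundary value at $y\in(0,1)$ is $\pi\xi_e(y)$.
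\end{proof}

For an entry $w$ of $H$, let $\xi_{w,j}=\xi_e$ if $H$ has an edge $e$ of type $j$ at $w$, and let $\xi_{w,j}=0$ otherwise. Define
\[
Q_w=\tfrac13\big(\<\xi_{w,1},\xi_{w,2}\>+\<\xi_{w,2},\xi_{w,3}\>+\<\xi_{w,3},\xi_{w,1}\>\big).
\]

\begin{lemma}\label{l:entropy}
For all positive weights, $\displaystyle\sum_{w\in H}Q_w=\log Z-\sum_eP_e\log K_e$.
\end{lemma}

\begin{proof}
Call the left side $Q$ and the right side $\mathcal E$. Both are continuous in $K$. We first show that they have the same differential at generic weights, where the $y_{f,i}$ are smooth functions of $K$. Since $d\log Z=\sum P_e\,d\log K_e$ and $P_e=\int\xi_e$,
\begin{equation}\label{e:dE}
d\mathcal E=-\sum_e\log K_e\,dP_e=-\sum_{f,i}\log X_f\,dy_{f,i}.
\end{equation}

The term $Q_w$ involves only the faces at $w$. These are pairwise adjacent, so the points $y_{f,i}$ that occur in $Q_w$ are distinct. By \eqref{e:explicit}, $Q_w$ is a smooth function of these points. We now differentiate with respect to a single point $y=y_{f,i}$. Put $\lambda_0=1-1/y$ and $L=\tilde1(y)=\log|\lambda_0|$.

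For an entry $w\in\partial f$, write $\xi^\pm=\xi_{e^\pm}$ and $\sigma_w=\xi^++\xi^-$. The function $\sigma_w$ does not depend on $y$ and has no jump there. The function $\xi^+$ depends on $y$ only through a summand $1_{(0,y)}$. If $w$ is not inward, then the anticlockwise order at $w$ is $e^+$, $e^-$, third edge. The third edge carries the function $1-\sigma_w$, so
\[
3Q_w=\<\xi^+,3\sigma_w-2\>+\<\sigma_w,1\>
\quad\text{and}\quad
\frac{\partial Q_w}{\partial y}=\tilde\sigma_w(y)-\tfrac23L.
\]
If $w$ is inward, then the order is reversed. Also the third edge is not in $H$, because $f$ is a face of $H$. So $\sigma_w=1$,
\[
3Q_w=-\<\xi^+,1\>
\quad\text{and}\quad
\frac{\partial Q_w}{\partial y}=-\tfrac13L=\tilde\sigma_w(y)-\tfrac43L.
\]
Suppose $\partial f$ has $d$ entries, of which $k$ are inward. Lemma~\ref{l:cycle} gives $\frac23(d+k)=d-1$. By \eqref{e:cauchy} and Lemma~\ref{l:roots}(c), $\sum_w\tilde\sigma_w(y)=(d-1)L-\log X_f$. Therefore
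\[
\frac{\partial Q}{\partial y}=\sum_{w\in\partial f}\tilde\sigma_w(y)-(d-1)L=-\log X_f,
\]
in agreement with \eqref{e:dE}.

By Lemma~\ref{l:generic}, any $K$ can be joined to a fixed weighting by a segment with only finitely many non-generic points. Hence $Q-\mathcal E$ is constant. To find the constant, put $K_e=1$ on $M_0$ and $K_e=\varepsilon$ elsewhere, and let $\varepsilon\to0$. Then $P_e=1_{M_0}(e)+O(\varepsilon)$, so $\mathcal E\to0$. By Lemma~\ref{l:matching} each $\xi_e$ tends to a constant in $L^2$, so $Q\to0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:formula}]
Take every weight to be $1$. Let $M(y)$ consist of the matchings given by Lemma~\ref{l:matching}, together with the blocks that are single edges. Those blocks have $Q_w=0$. Summing Lemma~\ref{l:entropy} over the other blocks gives $\log\per\M^*=\sum_wQ_w$. Since $\xi_{w,1}+\xi_{w,2}+\xi_{w,3}=1$,
\[
Q_w=\<\xi_{w,1},\xi_{w,2}\>+\tfrac13\<\xi_{w,2}-\xi_{w,1},1\>.
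\]
Each $M(y)$ is a perfect matching, so
\begin{equation}\label{e:sums}
\sum_w\xi_{w,1}=|R|-1,\qquad\sum_w\xi_{w,2}=|C|-1.
\end{equation}
The extra terms thus add up to a multiple of $\<1,1\>=0$.
\end{proof}

\begin{example}
The proof of Lemma~\ref{l:entropy} applies to the graph formed by a hexagon and its six neighbours in the hexagonal lattice. This graph has $20$ perfect matchings. With unit weights the central face has polynomial $1+18\lambda+\lambda^2$, up to a power of $\lambda$, giving $y=\frac12\pm\frac1{\sqrt5}$. The other six hexagons give $y=0.3$ and $y=0.7$ alternately. By \eqref{e:explicit}, three entries have $Q_w=0.31692$, three have $Q_w=0.27442$ and six have $Q_w=0.20362$. The total is $2.9957$, which is $\log20$ to this accuracy.
\end{example}

\section{The main results}\label{s:main}

In this section we bound each term in Theorem~\ref{t:formula} separately, and deduce Theorems~\ref{t:main} and \ref{t:stable}.

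Fix positive numbers $p_1,p_2,p_3$ with sum $1$, and put
\[
\theta_j=\pi p_j,\qquad
\Omega=\frac1\pi\sum_j\Lambda(\theta_j),\qquad
z=\frac{\sin\theta_1}{\sin\theta_3}e^{i\theta_2}.
\]
The triangle with vertices $0,1,z$ has angles $\theta_2,\theta_1,\theta_3$, so $\arg(1-z)=-\theta_1$. We use the dilogarithm $\Li(u)=-\int_0^u\log(1-v)\,dv/v$ on the closed upper half plane. For real $u$, its imaginary part is $\pi\log u$ if $u>1$ and is $0$ otherwise. Kummer's formula (see \cite{Za}) states that
\begin{equation}\label{e:kummer}
\Im\Li(z)=\pi\Omega+\theta_1\log|z|.
\end{equation}
On the strip $-\theta_2\le\Im u\le\pi-\theta_2$ define
\[
\Psi(u)=\Li(ze^u)-\Li(z)+u\log(1-z),\qquad \rho(u)=\frac1\pi\Im\Psi(u).
\]
Then $\Psi(0)=\Psi'(0)=0$, and $\Psi(u)=O(|u|^2)$ throughout the strip. For real $s$, the derivative $\rho'(s)=-\frac1\pi\arg(1-ze^s)-p_1$ is strictly increasing. So on the real line $\rho$ is convex, and it is positive except at $0$.

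\begin{lemma}\label{l:hilbert}
Let $\xi_1,\xi_2$ be the indicator functions of disjoint finite unions of intervals in $[0,1]$, and put $\eta_j=\xi_j-p_j$. Then
\[
\<\eta_1,\eta_2\>\le\Omega-\log|z|\int_0^1\eta_1-\log|1-z|\int_0^1\eta_2-\int_{\R\setminus[0,1]}\rho\big(\tilde\eta_2(x)\big)\,dx.
\]
\end{lemma}

\begin{proof}
For $\Im x>0$ put $G(x)=\int_0^1\eta_2(y)\,dy/(y-x)$. Since $-p_2\le\eta_2\le1-p_2$, the values of $G$ lie in the strip. The boundary values of $G$ are $\tilde\eta_2+i\pi\eta_2$ on $(0,1)$ and $\tilde\eta_2$ elsewhere, apart from finitely many logarithmic singularities. The function $\Psi(G(x))$ is analytic and is $O(|x|^{-2})$ at infinity. So Cauchy's theorem gives
\begin{equation}\label{e:zero}
\int_\R\rho(G(x))\,dx=0.
\end{equation}
On $(0,1)$ we have $ze^G=|z|e^{\tilde\eta_2}e^{i\pi\xi_2}$. Hence
\[
\frac1\pi\Im\Li(ze^G)=(1-\xi_2)\max\{0,\log|z|+\tilde\eta_2\}\ge\xi_1(\log|z|+\tilde\eta_2).
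\]
Also $\frac1\pi\Im\big(G\log(1-z)\big)=-p_1\tilde\eta_2+\eta_2\log|1-z|$. With \eqref{e:kummer}, this shows that on $(0,1)$
\[
\rho(G)\ge\eta_1\tilde\eta_2+\eta_1\log|z|+\eta_2\log|1-z|-\Omega.
\]
Integrate over $(0,1)$ and use \eqref{e:zero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $\eta_{w,j}=\xi_{w,j}-p_j$. By Theorem~\ref{t:formula}, \eqref{e:sums} and the fact that $\<1,1\>=0$,
\[
\log|\A^*|=\sum_w\<\eta_{w,1},\eta_{w,2}\>.
\]
Choose $(p_1,p_2,p_3)=(|R|-1,|C|-1,|S|-1)/n$. These numbers are positive for a latin trade, and they sum to $1$. By \eqref{e:sums}, $\sum_w\eta_{w,1}=\sum_w\eta_{w,2}=0$. So Lemma~\ref{l:hilbert} gives
\begin{equation}\label{e:deficit}
\log|\A^*|\le n\Omega-\sum_w\int_{\R\setminus[0,1]}\rho\big(\tilde\eta_{w,2}(x)\big)\,dx.
\end{equation}
Each integral is positive, since the Cauchy transform of a non-zero function cannot vanish on an interval outside $[0,1]$. Finally $\Omega\le\log\beta$, as noted in \S\ref{s:intro}.
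\end{proof}

We may instead choose $p_1=p_2=p_3=\frac13$. Then $|z|=|1-z|=1$, so \eqref{e:deficit} again holds, now with $\Omega=\log\beta$. This choice needs no assumption on $\G$. So for every triangulation of size $t\ge2$, even with multiple edges,
\begin{equation}\label{e:beta}
|\A^*|<\beta^{t-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:stable}]
By cyclic symmetry we may assume that at least $(k-1)/3$ entries other than $T_\Delta$ lie in columns that do not have exactly three entries. We use \eqref{e:deficit} with $p_j=\frac13$.

Consider a column $c\ne c_0$ with $d\ne3$ entries. The functions $\xi_{w,2}$ of these entries sum to $1$, so the mean of their transforms $\tilde\eta_{w,2}$ is $(\frac1d-\frac13)\tilde1$. For each entry in column $c_0$ we have $\tilde\eta_{w,2}=-\frac13\tilde1$. In both cases the coefficient of $\tilde1$ has absolute value at least $\frac1{12}$. By convexity of $\rho$, the entries in such a column contribute on average at least
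\[
\delta_0=\int_{\R\setminus[0,1]}\min_\pm\rho\big({\pm\tfrac1{12}}\log(1-1/x)\big)\,dx>0
\]
to the sum in \eqref{e:deficit}. Take $\delta=\delta_0/3$.
\end{proof}

\section{Trades with large groups}\label{s:tubes}

Theorem~\ref{t:stable} suggests that we should build trades from the triangular lattice. In this section we do so, and prove Theorem~\ref{t:limit}.

Let $N\ge2$ and $\ell\ge3$. Take vertices $v_{j,i}$ for $0\le j\le\ell$ and $i\in\Z_{2N}$ with $i\equiv j\pmod2$. For $0<j<\ell$ and $i\not\equiv j\pmod 2$, take
\[
\text{a white face }\{v_{j-1,i},v_{j,i+1},v_{j+1,i}\},\qquad
\text{a black face }\{v_{j-1,i},v_{j,i-1},v_{j+1,i}\}.
\]
These faces form a cylinder. Close one end by gluing together the two boundary edges at each $v_{1,i}$, so that all the $v_{0,i}$ become a single vertex $v_0$. Close the other end likewise, producing a vertex $v_\ell$. The result is a simple triangulation of the sphere, in which the class of $v_{j,i}$ is given by $j$ modulo $3$. Let $W(N,\ell)$ be its white trade, which has size $N(\ell-1)$.

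Define polynomials by $q_0=0$, $q_1=1$ and $q_{j+1}(x)=-xq_j(x)-q_{j-1}(x)$. For $0<k<N$ put $\zeta_k=e^{i\pi k/N}$. Since $\zeta_k$ is not real, $\alpha^2+\zeta_k\alpha+1$ has a root $\alpha_k$ with $|\alpha_k|>1$, and
\begin{equation}\label{e:q}
q_\ell(\zeta_k)=\frac{\alpha_k^\ell-\alpha_k^{-\ell}}{\alpha_k-\alpha_k^{-1}}.
\end{equation}

\begin{lemma}\label{l:tube}
For $W=W(N,\ell)$ we have $|\A^*|=\prod_{k=1}^{N-1}|q_\ell(\zeta_k)|$.
\end{lemma}

\begin{proof}
Setting $v_0=0$ removes a direct summand $\Z$ from $\A$. Write $u_j(i)=v_{j,i}$, and let $E$ be the shift given by $(Eu)(i)=u(i+1)$. The relations read $u_{j+1}=-Eu_j-u_{j-1}$, so $u_j=q_j(E)u_1$. What remains is the condition that $u_\ell$ is constant.

Define $F\in\Z[Y]$ by $F(x^2)=x^{\ell-1}q_\ell(x)$. Taking $Y=E^2$, we see that the group is $\Z[Y]/\big(Y^N-1,(Y-1)F\big)$. Evaluation at $Y=1$ maps this onto $\Z$, with kernel isomorphic to $\Z[Y]/(1+Y+\dots+Y^{N-1},F)$. The order of the kernel is the absolute value of the resultant, which is $\prod_k|F(\zeta_k^2)|$.
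\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:limit}]
Put $\beta_N=\prod_{k=1}^{N-1}|\alpha_k|^{1/N}$. By Lemma~\ref{l:tube} and \eqref{e:q}, the group of $W(N,\ell)$ has order $\beta_N^{N\ell+O(1)}$ when $N$ is fixed. By Jensen's formula, $\log|\alpha_k|$ is the mean of $\log|1+\zeta_ku+u^2|$ over $|u|=1$. This mean is a continuous function of $\zeta_k$, and is unchanged by complex conjugation. Hence, as $N\to\infty$, $\log\beta_N$ tends to the mean of $\log|1+\zeta u+u^2|$ over $|\zeta|=|u|=1$. The pair $(\zeta u,u^2)$ is uniformly distributed on the torus, so $\beta_N\to\beta$.

It remains to treat the intermediate sizes. Delete a black face from one triangulation and a white face from another, and glue along the two boundaries. If $T_\Delta$ is chosen in the first triangulation, then the new matrix $\M^*$ is block triangular, and so $m_{t+t'-1}\ge m_tm_{t'}$. There are spherical trades of sizes $4$ and $6$, and each integer $s\ge8$ is a sum of threes and fives. Thus $m_{t+s}\ge m_t$ for $s\ge8$. It follows that $\liminf m_t^{1/t}\ge\beta_N$ for every $N$. Theorem~\ref{t:main} gives the matching upper bound.
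\end{proof}

\section{Dissections}\label{s:dissect}

We now prove Theorem~\ref{t:dissect}. Use coordinates $(x_1,x_2,x_3)$ with sum zero in the plane, scaled so that the lines $x_1=r$, $x_2=c$, $x_3=s$ bound an equilateral triangle of side $|r+c+s|$. A \emph{solution of side $a$} for $(\G,T_\Delta)$ is a real function $\phi$ on the vertices of $\G$ such that $\phi(r_0)=\phi(c_0)=0$, $\phi(s_0)=a$, and $\phi$ sums to zero on every other entry. Since $\M^*$ is invertible, there is exactly one solution for each $a$. It assigns a triangle in the plane, possibly a single point, to each face of $\G$.

We use the following correspondence, which goes back to Tutte \cite{Tu}. See \cite[\S2]{DH} for the treatment of points at which six pieces meet.
\begin{itemize}
\item Each dissection of an equilateral triangle of side $a$ into $t$ equilateral triangles comes from a solution of side $a$ for a triangulation of size $t$, with the pieces given by the black faces.
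\item For any spherical latin bitrade and any $T_\Delta$, the non-degenerate triangles given by the black faces dissect the triangle given by $T_\Delta$.
\end{itemize}
If the sides of the pieces are integers then $\phi$ has an integer sum on every face. Working outwards from $T_\Delta$, we see that $\phi$ is then integer valued.

The arithmetic that we need is a theorem of Corvaja and Zannier \cite[Corollary~1 and (1.3)]{CZ}. It implies that if $\alpha,\alpha'$ are multiplicatively independent units in a number field, then the ideal $(\alpha^\ell-1,\alpha'^\ell-1)$ has norm $e^{o(\ell)}$ as $\ell\to\infty$.

\begin{lemma}\label{l:indep}
If $N$ is an odd prime then $\alpha_1,\dots,\alpha_{N-1}$ are pairwise multiplicatively independent.
\end{lemma}

\begin{proof}
Suppose $\alpha_k^b=\alpha_{k'}^{c}$, where $k\ne k'$ and $(b,c)\ne(0,0)$. Since $\zeta_k$ is a Galois conjugate of $\pm\zeta_{k'}$, the numbers $\alpha_k$ and $\alpha_{k'}$ have the same positive Weil height. So $|b|=|c|$, and then $b=c$ because both numbers have modulus greater than $1$. Thus $\alpha_k/\alpha_{k'}$ is a root of unity. In particular $\alpha_k$ and $\alpha_{k'}$ have the same modulus $r$.

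The map $\alpha\mapsto-\alpha-\alpha^{-1}$ takes the circle $|\alpha|=r$ to an ellipse, which meets the unit circle only at $\pm\zeta_k$ and $\pm\overline{\zeta_k}$. Hence $\zeta_{k'}=-\overline{\zeta_k}$ and $\alpha_{k'}=-\overline{\alpha_k}$. So $\omega=\alpha_k/\overline{\alpha_k}$ is a root of unity. Put $\kappa=\omega+\omega^{-1}$. From $|\zeta_k|=1$ we get $r^2+r^{-2}=1-\kappa$, and therefore
\[
\zeta_k^2+\zeta_k^{-2}=(r^2+r^{-2})\kappa+4=4+\kappa-\kappa^2.
\]
Every conjugate of the left side lies in $(-2,2)$, and every conjugate of $\kappa$ lies in $[-2,2]$. This forces every conjugate of $\kappa$ into $(-2,-1)$. Then $\kappa+1$ is an algebraic integer with all its conjugates in $(-1,0)$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dissect}]
Consider a dissection of side $a$ into $t\ge2$ pieces with coprime integer sides, and take a triangulation that produces it. By Cramer's rule, the solution of side $|\A^*|$ is integer valued. So the dissection still has integer sides after scaling by $|\A^*|/a$. Hence $a$ divides $|\A^*|$, and \eqref{e:beta} gives $a<\beta^{t-1}$.

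For the lower bound, fix an odd prime $N$. Let $W=W(N,\ell)$ and let $T_\Delta$ be the entry $\{v_{\ell-2,i},v_{\ell-1,i+1},v_\ell\}$, for some $i$. Scale the resulting dissection so that its pieces have coprime integer sides, and let $a$ be its side. The solution $\phi$ is integer valued. By adding integer constants with sum zero to its values on $R$, $C$ and $S$, we may arrange that $\phi(v_0)=0$.

Let $u_1$ list the values of $\phi$ on the vertices $v_{1,i}$. As in Lemma~\ref{l:tube}, the vector $q_\ell(E)u_1$ is constant, except in the position of $T_\Delta$, where it differs by $a$. Taking discrete Fourier coefficients, we find that each algebraic integer $q_\ell(\zeta_k)$ divides $a$.

We work with ideals in a fixed number field containing all the $\alpha_k$. The least common multiple of the $q_\ell(\zeta_k)$ divides $a$. So by Lemma~\ref{l:tube},
\[
|\A^*|\quad\text{divides}\quad a\prod_{k<k'}\big(q_\ell(\zeta_k),q_\ell(\zeta_{k'})\big).
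\]
Each $\alpha_k$ is a unit, so $q_\ell(\zeta_k)$ divides $\alpha_k^{2\ell}-1$ by \eqref{e:q}. By Lemma~\ref{l:indep} and the theorem of Corvaja and Zannier, each ideal in the product has norm $e^{o(\ell)}$. Taking norms gives
\[
a\ge|\A^*|e^{-o(\ell)}=\beta_N^{N\ell-o(\ell)}.
\]
The dissection has at most $N(\ell-1)$ pieces, and $a_t$ is non-decreasing in $t$. Hence $\liminf a_t^{1/t}\ge\beta_N$. Now let $N\to\infty$.
\end{proof}

\section{Closing remarks}

We have shown that the canonical group of a spherical latin trade of size $t$ has order less than $\beta^{t-1}$ (Theorem~\ref{t:main}), and that $\beta$ is the true growth rate (Theorem~\ref{t:limit}). The same constant governs dissections of equilateral triangles (Theorem~\ref{t:dissect}). The upper bounds come from the formula in Theorem~\ref{t:formula}, together with an inequality that concerns one entry at a time.

Our methods leave the following questions open.
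\begin{itemize}
\item[Q1] Does $|\A^*|<\beta^{t-1}$ hold for connected bitrades of every genus? If so, the constant $e$ in the lower bound of \cite{DK} could be replaced by $1/\log\beta$ for all trades in $\Z_p$. Our proof uses planarity in Lemmas~\ref{l:cycle} and \ref{l:roots}.

\item[Q2] How quickly does $m_t\beta^{-t}$ decay, and which trades attain $m_t$?

\item[Q3] What is the growth rate of $|\A^*|$ when the proportions of rows, columns and symbols are prescribed? Theorem~\ref{t:main} gives an upper bound for all proportions, and we have shown it to be sharp when they are equal.

\item[Q4] Theorem~\ref{t:dissect} concerns the most economical side lengths. How many pieces are needed for a typical side $a$, or for a prime side?
\end{itemize}

\begin{thebibliography}{99}
\setlength{\itemsep}{0.2ex}

\bibitem{BM} S.~R. Blackburn and T.~A. McCourt, Triangulations of the sphere, bitrades and abelian groups, \emph{Combinatorica} 34 (2014), 527--546.

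\bibitem{CL} N.~J. Cavenagh and P. Lison\v ek, Planar Eulerian triangulations are equivalent to spherical Latin bitrades, \emph{J. Combin. Theory Ser. A} 115 (2008), 193--197.

\bibitem{CW} N.~J. Cavenagh and I.~M. Wanless, Latin trades in groups defined on planar triangulations, \emph{J. Algebraic Combin.} 30 (2009), 323--347.

\bibitem{CZ} P. Corvaja and U. Zannier, A lower bound for the height of a rational function at $S$-unit points, \emph{Monatsh. Math.} 144 (2005), 203--224; arXiv:math/0311030.

\bibitem{DH} A. Dr\'apal and C. H\"am\"al\"ainen, An enumeration of equilateral triangle dissections, \emph{Discrete Appl. Math.} 158 (2010), 1479--1495; arXiv:0910.5199.

\bibitem{DHK} A. Dr\'apal, C. H\"am\"al\"ainen and V. Kala, Latin bitrades, dissections of equilateral triangles, and abelian groups, \emph{J. Combin. Des.} 18 (2010), 1--24.

\bibitem{DK} A. Dr\'apal and T. Kepka, On a distance of groups and latin squares, \emph{Comment. Math. Univ. Carolin.} 30 (1989), 621--626.

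\bibitem{GW} T. Grubman and I.~M. Wanless, Growth rate of canonical and minimal group embeddings of spherical latin trades, \emph{J. Combin. Theory Ser. A} 123 (2014), 57--72.

\bibitem{Ke} R. Kenyon, Tiling a rectangle with the fewest squares, \emph{J. Combin. Theory Ser. A} 76 (1996), 272--291.

\bibitem{KOS} R. Kenyon, A. Okounkov and S. Sheffield, Dimers and amoebae, \emph{Ann. of Math.} 163 (2006), 1019--1056.

\bibitem{Mc} T.~A. McCourt, Growth rates of groups associated with face 2-coloured triangulations and directed Eulerian digraphs on the sphere, arXiv:1408.2984.

\bibitem{Mi} J. Milnor, Hyperbolic geometry: the first 150 years, \emph{Bull. Amer. Math. Soc.} 6 (1982), 9--24.

\bibitem{ST} N.~C. Saldanha and C. Tomei, Tilings of quadriculated annuli, \emph{J. Combin. Theory Ser. B} 88 (2003), 153--183.

\bibitem{Sm} C.~J. Smyth, On measures of polynomials in several variables, \emph{Bull. Austral. Math. Soc.} 23 (1981), 49--63.

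\bibitem{SW} E.~M. Stein and G. Weiss, An extension of a theorem of Marcinkiewicz and some of its applications, \emph{J. Math. Mech.} 8 (1959), 263--284.

\bibitem{Sz} M. Szabados, Distances of group tables and latin squares via equilateral triangle dissections, \emph{J. Combin. Theory Ser. A} 123 (2014), 1--7.

\bibitem{Th} W.~P. Thurston, Conway's tiling groups, \emph{Amer. Math. Monthly} 97 (1990), 757--773.

\bibitem{Tu} W.~T. Tutte, The dissection of equilateral triangles into equilateral triangles, \emph{Proc. Cambridge Philos. Soc.} 44 (1948), 463--482.

\bibitem{Za} D. Zagier, The dilogarithm function, in \emph{Frontiers in Number Theory, Physics, and Geometry II}, Springer, 2007, 3--65.

\end{thebibliography}

\end{document}
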